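\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}{Problem}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pr}{\mathcal{P}_2}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\ph}{\varphi}
\newcommand{\dd}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Tr}{Tr}
\allowdisplaybreaks[2]

\title{Degenerate Mean Field Type Control with Smooth Data\\
and a Nowhere Classical Value Function}
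\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Without convexity, the value function of a mean field type control problem with smooth data, non-degenerate idiosyncratic noise and no common noise is a classical solution of the Bellman equation on an open dense set. We show that every nonzero additive common noise can destroy this property. In any dimension, and for the quadratic Hamiltonian, we construct smooth costs whose value function fails to be differentiable on a dense subset of an open set of initial data. The cause is a phenomenon that already occurs in finite dimensions. For every constant diffusion matrix which is neither zero nor invertible, there are smooth periodic costs for which the solution of the Bellman equation has a dense set of kinks at every time outside an arbitrarily short terminal interval. Regularity on an open dense set therefore holds for all smooth data exactly in the two classical cases, the first order one and the uniformly parabolic one. The construction is a cascade in which the noise copies steep fronts to finer and finer scales, and the nonlinearity sharpens the copies.\\

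\noindent{\bf 2020 MR Subject Classification} 49L25, 49N80, 35B65, 35K65, 35R15, 93E20.
\end{abstract}

\section{Introduction}

The Bellman equation of a mean field type control problem and the associated master equation have global classical solutions under convexity or monotonicity conditions. For non-degenerate noise we refer to Cardaliaguet-Delarue-Lasry-Lions \cite{CDLL}, Carmona-Delarue \cite{CD}, Chassagneux-Crisan-Delarue \cite{CCD} and Gangbo-M\'esz\'aros-Mou-Zhang \cite{GMMZ}. For degenerate noise we refer to Bensoussan-Huang-Tang-Yam \cite{BHTY}, which is the starting point of this article, and to Bansil-M\'esz\'aros-Mou \cite{BMM}; see also de~Feo-\'Swi\k{e}ch-Wessels \cite{dFSW} for $C^{1,1}$ regularity in Hilbert spaces. For general data, classical solutions exist on short time intervals; see Mou-Zhang-Zhou \cite{MZZ}. Beyond these regimes singularities appear, and the question is how much of the classical theory survives.

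In the cases understood so far, most of it does. In finite dimensions and without noise, the value function is smooth outside a closed set of measure zero; see Fleming \cite{Fl}, Cannarsa-Mennucci-Sinestrari \cite{CMS} and Cannarsa-Sinestrari \cite{CaSi}. With non-degenerate noise it is smooth everywhere. For mean field type control with non-degenerate idiosyncratic noise and no common noise, Cardaliaguet-Souganidis \cite{CS}, building on Briani-Cardaliaguet \cite{BC}, proved that the value function is $C^1$ and solves the Bellman equation classically on an open dense set. This region of strong regularity is where Cardaliaguet-Jackson-Mimikos-Stamatopoulos-Souganidis \cite{CJMS} obtain the particle approximation rate $1/N$. With common or degenerate noise, the convergence results of Cecchin-Daudin-Jackson-Martini \cite{CDJM} and Munoz \cite{Mu} do without such a region. For degenerate Bellman equations in finite dimensions, the general theory gives semiconcavity; see Krylov \cite{Kry} and Fleming-Soner \cite{FS}, and Lions-Seeger \cite{LS} for the resulting flows. For a related degenerate Burgers equation, Citti-Pascucci-Polidoro \cite{CPP} prove that classical solutions are smooth where a bracket condition holds. As far as we know, it has not been decided whether an open dense region of regularity exists in general.

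In this paper, we show that it does not. The drift is the control itself, the control cost is $\frac12|\alpha|^2$, the diffusion matrices are constant, and the costs are $C^\infty$. Fix $0<t_0<T$.
\begin{itemize}
\item For every diffusion matrix which is neither zero nor invertible, there are periodic costs on $\R^d$ such that, at each time $t\le t_0$, the value function is non-differentiable on a dense subset of $\R^d$ (Theorem~\ref{thm:finite}).
\item For every $d\ge1$, every idiosyncratic noise and every nonzero common noise, there is a mean field type control problem whose value function is, at each time $t\le t_0$, non-differentiable on a dense subset of the measures with variance above a prescribed $\varepsilon>0$ (Theorem~\ref{thm:mf}). The costs depend only on a mean and a variance, and both noises may be non-degenerate. If the common noise is degenerate, the costs can be taken bounded together with all their derivatives, and the singular set is dense in the whole Wasserstein space.
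\item In the setting of \cite{BHTY}, once the convexity in the state and the largeness of the control cost are dropped, the linear functional derivative of the value function can be nowhere $C^1$ (Corollary~\ref{cor:master}).
\end{itemize}
Thus adding noise to a problem can enlarge the closure of its singular set from a null set to the whole space.

Our method concerns an equation in two variables, with noise in $x$ and none in $y$. A cost which is linear in $y$ and oscillates in $x$ acts on a function of $y$ as a random translation. The $x$-dependence that it creates decays so fast that a negligible cost removes it exactly. One random translation splits each steep front into many weak copies. The first order nonlinearity then steepens the copies to a much finer scale, while further small translations prevent true shocks from forming. We repeat this infinitely often in finite time. The translations have size at most $\delta$, while all frequencies and inverse time scales in the cost are $\delta^{-o(1)}$, so the total cost is $C^\infty$. At the accumulation time, the solution is independent of $x$ and its second derivative is unbounded on every subinterval of a fixed interval. From then on the noise has no effect, and kinks are dense.

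Several ingredients have well-known ancestors. Turning noise in one direction into spreading in another is Taylor dispersion \cite{Ta}. Joining infinitely many scales by a flat correction goes back to Pli\'s \cite{Pl}, and multiscale constructions have recently been used in fluid mechanics by Armstrong-Vicol \cite{AV} and C\'ordoba-Mart\'{\i}nez-Zoroa \cite{CM}. Dense shocks for the Burgers equation with \emph{rough} initial data were found by Sinai \cite{Si}; see also Bertoin \cite{Be}. What is new here is that the roughness is produced from smooth data. Our costs depend on time, are not analytic, and are specially constructed. We make no claim about analytic or generic data.

The article has the following structure. Section~\ref{sec:2} fixes the notations and collects facts on the Hopf--Lax semigroup, and Section~\ref{sec:3} formulates the control problems. Section~\ref{sec:4} realizes one random translation, and Section~\ref{sec:5} builds the cascade. The main results are in Section~\ref{sec:6} for finite dimensions and in Section~\ref{sec:7} for the Wasserstein space. The proofs are given in Appendices~\ref{app:A}--\ref{app:D}.

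\section{Problem Setting and Notations}\label{sec:2}

\subsection{Wasserstein space and derivatives of functionals}

Let $\pr(\R^d)$ be the space of probability measures with finite second moment, with the $2$-Wasserstein metric. For $m\in\pr(\R^d)$ and a unit vector $e$, we write $\bar m$ for the mean of $m$ and
\[
\Psi_e(m):=\Big(\int_{\R^d}\big(e\cdot(z-\bar m)\big)^2dm(z)\Big)^{1/2}.
\]
A functional $k$ on $\pr(\R^d)$ is called \emph{non-differentiable at $m$} if its lift $X\mapsto k(\mathrm{Law}(X))$ to $L^2$ is not G\^ateaux differentiable at any $X$ with law $m$. If $k$ has a linear functional derivative $\frac{dk}{d\nu}$ near $m$, and $D_mk:=D_\xi\frac{dk}{d\nu}$ is continuous with linear growth, then the lift is G\^ateaux differentiable; see \cite{BHTY,CD}. So non-differentiability excludes the regularity required of classical solutions.

We write $\TT=\R/\mathbb Z$, $\|\cdot\|$ for the supremum norm, and $M^*$ for the transpose of a matrix $M$.

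\subsection{Semiconvex profiles and the Hopf--Lax semigroup}

Fix $L\ge1$. Let $\cS$ be the set of bounded functions $\ph:\R\to\R$ with $|\ph'|\le L$ and $\ph''\ge-L$ in the sense of distributions. We take $\ph'$ right-continuous. We say that $\ph$ has a \emph{kink of size $\gamma>0$} at $y$ if $\ph'(y)-\ph'(y-)\ge\gamma$. For $s>0$ and a compactly supported probability measure $\mu$, set
\[
Q_s\ph(y):=\max_{z\in\R}\Big\{\ph(z)-\frac{(z-y)^2}{2s}\Big\},\qquad
\ph*\mu(y):=\int_\R\ph(y+\xi)\,d\mu(\xi).
\]
Both operations are order preserving, commute with the addition of constants, and map $\cS$ into itself. The semigroup $Q_s$ gives the viscosity solution of $h_s=\frac12h_y^2$, and $U=(Q_s\ph)'$ is the entropy solution of $U_s=UU_y$. The left and right derivatives of $Q_s\ph$ at $y$ are $(z-y)/s$, with $z$ the smallest and the largest maximizer respectively. The maximizers are nondecreasing in $y$.

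We compare slopes by a distance of L\'evy type. For $\ph_1,\ph_2\in\cS$, let $\dist(\ph_1,\ph_2)$ be the least $\eta\ge0$ such that
\[
\ph_1'(y)\le\ph_2'(y+\eta)+2L\eta\quad\text{and}\quad\ph_2'(y)\le\ph_1'(y+\eta)+2L\eta,\qquad y\in\R.
\]
These inequalities persist when $\eta$ increases, and $\dist$ satisfies the triangle inequality. If $\dist(\ph_1,\ph_2)\le\eta$, then
\begin{equation}\label{eq:incr}
\ph_1'(y_2)-\ph_1'(y_1)\le\ph_2'(y_2+\eta)-\ph_2'(y_1-\eta)+4L\eta,\qquad y_1\le y_2.
\end{equation}
The following three elementary lemmas are proved in Appendix~\ref{app:A}.

\begin{lemma}\label{lem:dist}
Let $\ph,\ph_1,\ph_2\in\cS$.
\begin{enumerate}
\item[(i)] $\dist(\ph_1*\mu,\ph_2*\mu)\le\dist(\ph_1,\ph_2)$ and $\dist(Q_s\ph_1,Q_s\ph_2)\le(1+2Ls)\dist(\ph_1,\ph_2)$.
\item[(ii)] $\dist(\ph_1,\ph_2)\le\|\ph_1'-\ph_2'\|$ and $\dist(\ph_1,\ph_2)\le(2\|\ph_1-\ph_2\|)^{1/2}$.
\item[(iii)] If $\mu$ is supported in $[-\delta,\delta]$, then $\dist(\ph*\mu,\ph)\le\delta$.
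\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:HL}
Let $\psi\in\cS$ be smooth and $0<s\le1/L$.
\begin{enumerate}
\item[(i)] There is a $2$-Lipschitz map $\Gamma:\R\to\R$ with $|\Gamma(z)-z|\le Ls$ and the following property. If $\psi'(z+r)-\psi'(z-r)\ge\gamma$ and $0<20r\le\gamma s$, then $Q_s\psi$ has a kink of size $\gamma/5$ at $\Gamma(z-r)$ or at $\Gamma(z+r)$.
\item[(ii)] If $\psi'(y_2)-\psi'(y_1)\le K(y_2-y_1+\delta)$ for all $y_1\le y_2$, and $2Ks\le1$, then $Q_s\psi$ satisfies the same inequality with $2K$ in place of $K$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:dense}
Let $\ph\in\cS$, and let $O\subset\R$ be an open set such that $\ph''$ is not bounded above on any open interval contained in $O$. Let $J$ be an open interval such that, for every $y\in J$, all maximizers in $Q_s\ph(y)$ belong to $O$. Then $Q_s\ph$ has a kink in $J$.
\end{lemma}

\section{Problem Formulation}\label{sec:3}

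\subsection{Mean field type control problem}

Let $w$ and $w^0$ be independent $d$-dimensional Wiener processes, the idiosyncratic and the common noise, and let $\sigma,\sigma_0\in\R^{d\times d}$ be constant. Let $X$ have law $m\in\pr(\R^d)$ and be independent of $(w,w^0)$. Controls are square integrable and adapted to $X$ and the increments of $(w,w^0)$ after time $t$.

\begin{problem}\label{pb:mf}
$\V(m,t):=\inf_\alpha\E\big[\int_t^T\big(\frac12|\alpha_s|^2+\cF(m_s,s)\big)ds+\cG(m_T)\big]$, where
\[
X_s=X+\int_t^s\alpha_r\,dr+\sigma(w_s-w_t)+\sigma_0(w^0_s-w^0_t),\qquad m_s=\mathrm{Law}(X_s\,|\,w^0).
\]
\end{problem}
Its Bellman equation, with $\V(\cdot,T)=\cG$, is
\begin{equation}\label{eq:BellmanMF}
\begin{aligned}
&\frac{\dd\V}{\dd t}+\int_{\R^d}\Big(\frac12\Tr\big[(\sigma\sigma^*+\sigma_0\sigma_0^*)D_\xi D_m\V(\xi)\big]-\frac12|D_m\V(\xi)|^2\Big)dm(\xi)\\
&\qquad+\frac12\int_{\R^d}\int_{\R^d}\Tr\big[\sigma_0\sigma_0^*D_m^2\V(\xi,\xi')\big]dm(\xi)dm(\xi')+\cF=0.
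\end{aligned}
\end{equation}

\subsection{Finite dimensional problem and the planar equation}

\begin{problem}\label{pb:fin}
$u(z,t):=\inf_\alpha\E\big[\int_t^T\big(\frac12|\alpha_s|^2+F(Z_s,s)\big)ds+G(Z_T)\big]$, where
\[
Z_s=z+\int_t^s\alpha_r\,dr+\sigma(w_s-w_t),\qquad z\in\R^d.
\]
\end{problem}
We use the following standard facts for bounded Lipschitz $F$ and $G$; see \cite{FS,Kry}. The function $u$ is the unique bounded uniformly continuous viscosity solution of
\begin{equation}\label{eq:Bellman}
-\frac{\dd u}{\dd t}-\frac12\Tr[\sigma\sigma^*D^2u]+\frac12|Du|^2=F,\qquad u(\cdot,T)=G,
\end{equation}
and this equation has a comparison principle. The infimum does not change if the controls are required to be bounded, or are adapted to a larger filtration in which $w$ is a Wiener process.

After reversing time and sign, everything will be reduced to the planar equation
\begin{equation}\label{eq:P}
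h_s=\frac12h_{xx}+\frac12|Dh|^2+f,\qquad (s,x,y)\in[0,\infty)\times\TT\times\R,
\end{equation}
where $D=(\dd_x,\dd_y)$. On an interval where $f=0$, a solution that starts from a function of $y$ alone evolves by $Q_s$.

\section{Random Translations of a Profile}\label{sec:4}

The construction has levels $\ell\ge\ell_0$, where $\ell_0$ is large and depends only on $L$. Set
\[
\delta_\ell:=2^{-\ell^4},\qquad q_\ell:=2^{\ell^3}.
\]
At level $\ell$ we write $\delta=\delta_\ell$, $\delta'=\delta_{\ell+1}$, $q=q_\ell$ and $n=\delta/\delta'$, which is an integer. For each fixed $C$, as $\ell\to\infty$,
\begin{equation}\label{eq:scales}
n=q^{4+o(1)},\qquad q_{\ell\pm1}=q^{1+o(1)},\qquad 2^{C\ell^2}=q^{o(1)},\qquad q^C=\delta^{-o(1)}.
\end{equation}
Constants $C$ depend only on $L$, and constants $C_k$ only on $L$ and $k$. The remaining parameters are as follows; the exponents are not optimized.
\begin{center}
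\begin{tabular}{ll@{\qquad}ll}
$\tau=q^{-1}$ & duration of the level & $\Lambda=q^{41}$ & bound on second derivatives\\
$\theta=q^{-41}$ & duration of one step & $N=q^{125}$ & frequency in $x$\\
$\lambda=q^{-200}$ & mixing time & $\epsilon=\delta'q^{-40}$ & size of a smoothing translation\\
$\kappa=q^{-600}$ & duration of a translation &&
\end{tabular}
\end{center}

Let $\Xi:\TT\to\R$ be smooth, with
\begin{equation}\label{eq:Xi}
\|\Xi\|\le\delta,\qquad\|\Xi^{(k)}\|\le C_k\,\delta q^{10k}\quad(k\ge1),
\end{equation}
and let $\mu$ be its law under the Lebesgue measure. Fix a smooth probability density $\mathsf k$ with compact support in $(0,1)$, and a smooth function $\zeta$ supported in $[-2,2]$ with $\zeta(y)=y$ on $[-1,1]$. Define
\[
B(s,x):=\kappa^{-1}\mathsf k(s/\kappa)\,\Xi(Nx),\qquad a:=D\big(\zeta(y)B(s,x)\big).
\]
For $|y|\le1$ we have $a=(yB_x,B)$. Consider
\begin{equation}\label{eq:g}
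g_s=\frac12g_{xx}+\frac12|Dg|^2+a\cdot Dg,\qquad g(0,x,y)=\ph(y).
\end{equation}
The next lemma says that \eqref{eq:g} approximately convolves $\ph$ with $\mu$. Its proof is given in Appendix~\ref{pf:step}.

\begin{lemma}\label{lem:step}
Let $\ph\in\cS$ be smooth and supported in $[-R,R]$, with $R\le9/10$ and $\|\ph''\|\le\Lambda$. Then \eqref{eq:g} has a smooth solution on $[0,2\lambda]$, which vanishes for $|y|\ge R+(L+1)s$. The function $\cT_\Xi\ph(y):=\int_\TT g(\lambda,x,y)dx$ has the following properties.
\begin{enumerate}
\item[(i)] $\|(\cT_\Xi\ph)'\|\le\|\ph'\|+q^{-100}$, $\ (\cT_\Xi\ph)''\ge\inf\ph''-q^{-100}$, and $\|(\cT_\Xi\ph)''\|\le2\|\ph''\|+1$.
\item[(ii)] $\|(\cT_\Xi\ph)'-(Q_\lambda(\ph*\mu))'\|\le\delta q^{-100}$.
\item[(iii)] If $\Xi(x)=\epsilon\cos2\pi x$, then
\[
\|(\cT_\Xi\ph)''\|\le\frac\Lambda4+\frac4\epsilon\,\sup_{z\in\R}\int_z^{z+\delta'}|\ph''(y)|\,dy.
\]
\item[(iv)] $\|g(\lambda)-\cT_\Xi\ph\|\le\exp(-q^{50})$.
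\end{enumerate}
\end{lemma}

By (iv), the dependence on $x$ can be removed exactly at a very small price. This gives one \emph{step} of the construction, and is proved in Appendix~\ref{pf:glue}.

\begin{lemma}\label{lem:glue}
In the setting of Lemma~\ref{lem:step}, suppose that $\cT_\Xi\ph\in\cS$ and $\|(\cT_\Xi\ph)''\|\le\Lambda/2$. Then $\ph^+:=Q_{\theta-\lambda}\cT_\Xi\ph$ is smooth, is supported in $|y|\le R+(L+1)\theta$, and satisfies $\|(\ph^+)''\|\le\Lambda$. There are smooth functions $h,f$ on $[0,\theta]\times\TT\times\R$, vanishing for $|y|\ge2$, which solve \eqref{eq:P} with $h(0)=\ph$ and $h(\theta)=\ph^+$. For $s$ near $0$ and near $\theta$, $f$ vanishes and $h$ is independent of $x$. Moreover, $\|f\|\le1$, and for every $k$,
\begin{align}
1+\|\ph^+\|_{C^k}&\le C_k\big(1+\|\ph\|_{C^k}\big),\label{eq:Ck}\\
\|f\|_{C^k}&\le C_kq^{C_k}\Big[\delta+e^{-q^{50}/2}\big(1+\|\ph\|_{C^{4k+2}}\big)^{C_k}\Big],\label{eq:fk}
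\end{align}
where the norm of $f$ includes the derivatives in $s$.
\end{lemma}

\section{The Cascade}\label{sec:5}

Level $\ell$ occupies the time interval $[s_\ell,s_{\ell+1}]$, where $s_\ell:=\sum_{\ell_0\le k<\ell}q_k^{-1}$. Let $s_\infty:=\lim s_\ell$, which is as small as we wish when $\ell_0$ is large. Set
\[
K_\ell:=2^{10\ell^2},\qquad\gamma_\ell:=2^{-8\ell}\delta_\ell,\qquad r_\ell:=\delta_\ell q_\ell^{-8},\qquad
I_\ell:=\big[-\tfrac34+2Ls_\ell,\ \tfrac34-2Ls_\ell\big].
\]
We call a smooth function $\ph$ an \emph{$\ell$-profile} if it has the following properties.

\medskip\noindent
\textbf{(P1)} $\ph$ is supported in $|y|\le\frac45+(L+1)s_\ell$, and both $|\ph'|$ and $-\ph''$ are at most $L-1+\sum_{\ell_0\le k<\ell}q_k^{-60}$. In particular, $\ph\in\cS$.\\
\textbf{(P2)} $\|\ph''\|\le q_{\ell-1}^{41}$.\\
\textbf{(P3)} $\ph'(y_2)-\ph'(y_1)\le K_\ell(y_2-y_1+\delta_\ell)$ for all $y_1\le y_2$.\\
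\textbf{(P4)} Every interval $[z,z+\delta_\ell]\subset I_\ell$ contains a point $y$ with $\ph'(y+r_\ell)-\ph'(y-r_\ell)\ge\gamma_\ell$.

\medskip
Condition (P4) provides a $\delta_\ell$-net of steep fronts, and (P3) says that no front is too strong. The next lemma refines the net. Its part (ii) records that one copy of each front is much stronger than the scale $\delta_{\ell+1}$ of all later translations. The proof is given in Appendix~\ref{pf:level}.

\begin{lemma}\label{lem:level}
Let $\ph_\ell$ be an $\ell$-profile. There is a sequence of $q^{40}$ steps as in Lemma~\ref{lem:glue}, of total duration $\tau$, which leads from $\ph_\ell$ to an $(\ell+1)$-profile $\ph_{\ell+1}$. Moreover, there is a probability measure $\mu_\ell$ on $[0,\delta]$ such that $\psi_\ell:=\ph_\ell*\mu_\ell$ has the following properties.
\begin{enumerate}
\item[(i)] $\dist(\ph_{\ell+1},Q_\tau\psi_\ell)\le\delta'q^{-9}$.
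\item[(ii)] For every $s\in[\tau,2\tau]$ and $y_0\in[-\frac12,\frac12]$, the function $Q_s\psi_\ell$ has a kink of size $4^\ell\delta'/10$ within distance $3\delta$ of $y_0$.
\end{enumerate}
\end{lemma}

Running through all levels gives the basic example, whose proof is in Appendix~\ref{pf:planar}.

\begin{theorem}\label{thm:planar}
Let $H,\bar s>0$. There are $L\ge1$, $s_\infty\in(0,\bar s)$, and $C^\infty$ functions $\ph(y)$ and $f(s,x,y)$, vanishing for $|y|\ge2$, with $f=0$ for $s\ge s_\infty$, such that the viscosity solution $h$ of \eqref{eq:P} with $h(0)=\ph$ has the following properties.
\begin{enumerate}
\item[(i)] On $[0,s_\infty)$, $h$ is smooth and vanishes for $|y|\ge2$.
\item[(ii)] $h(s_\infty,x,y)=\ph_\infty(y)$ is independent of $x$. We have $\ph_\infty\in\cS$, $\ph_\infty(0)\ge H-1$, and $\ph_\infty\le1$ outside $(-\frac12,\frac12)$.
\item[(iii)] $\ph_\infty''$ is not bounded above on any open subinterval of $(-\frac12,\frac12)$.
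\end{enumerate}
\end{theorem}

\section{Bellman Equation in Finite Dimensions}\label{sec:6}

We now state the first main result. Its proof is given in Appendix~\ref{pf:finite}.

\begin{theorem}\label{thm:finite}
Let $\sigma\in\R^{d\times d}$ be neither zero nor invertible, and let $0<t_0<T$. There are $C^\infty$ functions $F$ and $G$, periodic in space, with $F=0$ for $t\le t_0$, such that for every $t\in[0,t_0]$ the value function $u(\cdot,t)$ of Problem~\ref{pb:fin} is non-differentiable on a dense subset of $\R^d$. In particular, the viscosity solution of \eqref{eq:Bellman} is not $C^1$ on any nonempty open subset of $(0,t_0)\times\R^d$.
\end{theorem}

\begin{remark}
When $\sigma$ is invertible, $u$ is smooth. When $\sigma=0$, it is smooth outside a closed null set \cite{Fl,CMS,CaSi}. Hence $u$ is $C^1$ on an open dense set for all smooth periodic data if and only if $\sigma$ is zero or invertible. The restriction $t_0<T$ is necessary, since $u$ is smooth near the terminal time.
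\end{remark}

\section{Mean Field Type Bellman and Master Equations}\label{sec:7}

The second main result is proved in Appendix~\ref{pf:mf}.

\begin{theorem}\label{thm:mf}
Let $d\ge1$, let $\sigma$ be arbitrary, let $\sigma_0\ne0$, and let $0<t_0<T$.
\begin{enumerate}
\item[(i)] Let $e$ be a unit vector with $\sigma_0^*e\ne0$, and let $\varepsilon>0$. There are costs $\cF,\cG$ which are $C^\infty$ functions of $(e\cdot\bar m,\Psi_e(m)^2,t)$, and are Lipschitz in $m$, such that for every $t\in[0,t_0]$ the value function $\V(\cdot,t)$ of Problem~\ref{pb:mf} is non-differentiable on a dense subset of the open set $\{m:\Psi_e(m)^2>\varepsilon\}$.
\item[(ii)] Suppose that $\sigma_0$ is not invertible. There are costs $\cF,\cG$ which are $C^\infty$ functions of $(\bar m,t)$, periodic in $\bar m$, such that for every $t\in[0,t_0]$ the function $\V(\cdot,t)$ is non-differentiable on a dense subset of $\pr(\R^d)$.
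\end{enumerate}
In both cases there is no open dense set on which $\V$ is a classical solution of \eqref{eq:BellmanMF}.
\end{theorem}

\begin{remark}
Part (i) includes the model $d=1$, $dX_s=\alpha_sds+dw_s+dw^0_s$, and it allows $\sigma_0$ to be arbitrarily small, with costs depending on $\sigma_0$. In part (ii) one may take $\sigma=\mathrm{Id}$, and all derivatives of the costs in $m$ are bounded. If the common noise is removed there and the costs are kept, the problem becomes a first order problem for the mean, and $\V$ is smooth on an open dense set. So the singularities are due to the common noise.
\end{remark}

We finally return to the problem of \cite{BHTY}. It has no common noise, and has a running cost $g(z,m,\alpha,s)$ and a terminal cost $g_T(z,m)$. There, the field $\mathcal U(z,m,t)=\frac{d\V}{d\nu}(m,t)(z)$ is shown to solve the master equation classically when the costs are jointly convex, or when their modulus of convexity in the control is large enough. The following consequence of Theorem~\ref{thm:finite}, proved in Appendix~\ref{pf:cor}, shows that no local version holds in general.

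\begin{corollary}\label{cor:master}
Let $\sigma,F,G,t_0$ be as in Theorem~\ref{thm:finite}. Consider the mean field type control problem with dynamics $dX_s=\alpha_sds+\sigma dw_s$ and costs $g=\frac12|\alpha|^2+F(z,s)$, $g_T=G(z)$. For every $m\in\pr(\R^d)$ and $t\le t_0$, the function $\mathcal U(\cdot,m,t)$ is non-differentiable on a dense subset of $\R^d$.
\end{corollary}

\appendix

\section{Proof of Statements in Section~\ref{sec:2}}\label{app:A}

\subsection{Proof of Lemma~\ref{lem:dist}}

(i) The first claim follows by integrating the defining inequalities. If $U(s,y)$ is an entropy solution of $U_s=UU_y$, so is $U(s,y+\eta+cs)+c$. Take $c=2L\eta$ with $\eta=\dist(\ph_1,\ph_2)$. Kruzhkov's comparison principle \cite{Kr} gives
\[
(Q_s\ph_1)'(y)\le(Q_s\ph_2)'\big(y+(1+2Ls)\eta\big)+2L\eta,
\]
and the same with the indices exchanged.

(ii) By semiconvexity, $\ph_2'(y)\le\ph_2'(y+\eta)+L\eta$, which gives the first bound. For the second, let $\eta^2=2\|\ph_1-\ph_2\|>0$. Then
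\[
\ph_1'(y)\le\frac{\ph_1(y+\eta)-\ph_1(y)}{\eta}+\frac{L\eta}2
\le\frac{\ph_2(y+\eta)-\ph_2(y)}{\eta}+\eta+\frac{L\eta}2\le\ph_2'(y+\eta)+2L\eta.
\]

(iii) For $|\xi|\le\delta$, we have $\ph'(y+\xi)\le\ph'(y+\delta)+2L\delta$ and $\ph'(y)\le\ph'(y+\delta+\xi)+2L\delta$. Integrate in $\xi$. \qed

\subsection{Proof of Lemma~\ref{lem:HL}}

(i) Let $\Phi(z)=z^2/(2s)-\psi(z)$, let $\hat\Phi$ be its convex envelope, and let $E=\{\Phi=\hat\Phi\}$. The set $E$ is closed and unbounded in both directions. Put $\Gamma=s\hat\Phi'$. Then $\Gamma(z)=z-s\psi'(z)$ on $E$, and $\Gamma$ is constant on the closure of each component of $\R\setminus E$. Since $\Gamma$ is nondecreasing and $\Phi''\le1/s+L$, it is $(1+Ls)$-Lipschitz. Also $|\Gamma(z)-z|\le Ls$, first on $E$ and then on the components.

The maximizers in $Q_s\psi(y)$ are the points $z\in E$ with $\Gamma(z)=y$. So a component of length $l$ produces a kink of size $l/s$ at its image under $\Gamma$. Let $z_1$ be the last point of $E$ not exceeding $z-r$, and $z_2$ the first point of $E$ not below $z+r$. By semiconvexity,
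\[
0\le\Phi'(z_2)-\Phi'(z_1)\le(1/s+L)(z_2-z_1)-\gamma,
\]
so $z_2-z_1\ge\gamma s/2$. One of the intervals $(z_1,z-r)$ and $(z+r,z_2)$ therefore has length at least $\gamma s/4-r\ge\gamma s/5$. It does not meet $E$, and the claim follows.

(ii) Let $p_i=(Q_s\psi)'(y_i)$. The largest maximizers $z_i=y_i+sp_i$ satisfy $z_1\le z_2$ and $p_i=\psi'(z_i)$. Hence $p_2-p_1\le K(y_2-y_1+\delta)+Ks(p_2-p_1)$. \qed

\subsection{Proof of Lemma~\ref{lem:dense}}

Suppose that there is no kink in $J$. Then the maximizer $z(y)$ is unique for every $y\in J$, so it is continuous and nondecreasing. At $z(y)$, the semiconvex function $\ph$ is touched from above by a parabola. It is therefore differentiable there, and $y=z(y)-s\ph'(z(y))$. Thus $z(\cdot)$ is injective, and $z(J)$ is an open interval in $O$ on which $z-s\ph'(z)$ increases. On this interval $\ph''\le1/s$, a contradiction. \qed

\section{Proof of Statements in Section~\ref{sec:4}}\label{app:B}

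\subsection{Proof of Lemma~\ref{lem:step}}\label{pf:step}

Let $\omega:=\delta^{9/10}$. By \eqref{eq:scales} and \eqref{eq:Xi}, the functions $a$ and $B$ and their space derivatives of order at most three are bounded by $\omega$. Note that $\omega^2$ is smaller than $\delta q^{-C}$ for any fixed $C$.

\medskip\noindent\emph{Step 1: existence.}
Write $\cL=(Dg+a)\cdot D+\frac12\dd_{xx}$. Differentiating \eqref{eq:g} gives
\begin{align}
(\dd_s-\cL)Dg&=(Da)^*Dg,\label{eq:Dg}\\
(\dd_s-\cL)D^2g&=(D^2g)^2+(Da)^*D^2g+D^2g\,Da+g_xD^2a_1+g_yD^2a_2.\notag
\end{align}
Since $\lambda\Lambda=q^{-159}$, the maximum principle shows that on $[0,2\lambda]$
\begin{equation}\label{eq:crude}
\|Dg\|\le L+\tfrac12,\qquad\|D^2g\|\le2\|\ph''\|+1\le3\Lambda.
\end{equation}
For $k\ge3$, the Leibniz rule and the Gagliardo--Nirenberg inequalities give
\[
\|(\dd_s-\cL)D^kg\|\le C_k\big(\|D^2g\|+\|Da\|\big)\|D^kg\|+C_k\|D^ka\|\,\|Dg\|.
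\]
By Gr\"onwall's lemma, and because $\sup_\ell\delta_\ell q_\ell^{C_k}<\infty$,
\begin{equation}\label{eq:tame}
\sup_{s\le2\lambda}\|g(s)\|_{C^k}\le C_k\big(1+\|\ph\|_{C^k}\big).
\end{equation}
These estimates are unchanged if a small multiple of $g_{yy}$ is added to the equation. So a smooth solution exists on $[0,2\lambda]$ by vanishing viscosity. It is unique by comparison, and hence $1/N$-periodic in $x$.

\medskip\noindent\emph{Step 2: characteristics.}
Fix $(s,x,y)$ and a scalar Wiener process $W$, and solve
\[
dX_r=(g_x+a_1)(s-r,X_r,Y_r)\,dr+dW_r,\qquad dY_r=(g_y+a_2)(s-r,X_r,Y_r)\,dr,
\]
with $(X_0,Y_0)=(x,y)$. For smooth $v$ with bounded derivatives, It\^o's formula gives
\begin{equation}\label{eq:FK}
v(s,x,y)=\E\Big[v(0,X_s,Y_s)+\int_0^s(\dd_s-\cL)v(s-r,X_r,Y_r)\,dr\Big].
\end{equation}
The speed of $Y$ is at most $L+1$. The system \eqref{eq:Dg} is linear and homogeneous, so $|Dg(s,x,y)|\le C\,\E|\ph'(Y_s)|$. Thus $Dg$ vanishes for $|y|\ge R+(L+1)s$, and by \eqref{eq:g} so does $g$. From now on we take $s=\lambda$ and $|y|\le19/20$, since all functions in (i)--(iii) vanish for the other $y$. The paths then stay where $a=(yB_x,B)$.

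\medskip\noindent\emph{Step 3: proof of (i).}
From $(\dd_s-\cL)g_x=a_x\cdot Dg$ and $g_x(0)=0$, we get $\|g_x\|\le\omega$. Next,
\[
(\dd_s-\cL)g_y=B_xg_x,\qquad(\dd_s-\cL)g_{yy}=g_{yy}^2+g_{xy}^2+2B_xg_{xy}.
\]
Put $p_r:=g_y(\lambda-r,X_r,Y_r)$ and $p:=p_0=g_y(\lambda,x,y)$, and let $\E_r$ denote conditional expectation at time $r$. Since $\lambda\Lambda^2=q^{-118}$, we obtain from \eqref{eq:FK} and its conditional version
\begin{equation}\label{eq:mart}
|p_r-\E_r\ph'(Y_\lambda)|\le\omega^2,\qquad|g_{yy}(\lambda,x,y)-\E\ph''(Y_\lambda)|\le q^{-100}.
\end{equation}
Together with \eqref{eq:crude}, this proves (i).

\medskip\noindent\emph{Step 4: proof of (ii).}
We have
\[
Y_\lambda=y+\int_0^\lambda p_r\,dr+\xi,\qquad\xi:=\int_0^\lambda B(\lambda-r,X_r)\,dr,\qquad|\xi|\le\delta.
\]
Let $\Delta$ be the essential supremum of $|p_r-p|$ over $r$ and the sample paths. Then $|\ph'(Y_\lambda)-\ph'(y+\lambda p)|\le\Lambda(\lambda\Delta+\delta)$. By \eqref{eq:mart}, $\Delta\le2\Lambda(\lambda\Delta+\delta)+2\omega^2$, so $\Delta\le3\Lambda\delta$.

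Only the times $r\in[\lambda-\kappa,\lambda]$ contribute to $\xi$. For these times,
\begin{equation}\label{eq:window}
|X_r-(x+W_\lambda)|\le|W_r-W_\lambda|+2\omega\lambda.
\end{equation}
Therefore $\E|\xi-\Xi(N(x+W_\lambda))|\le CN\delta q^{10}\sqrt\kappa$. Modulo $1$, the variable $N(x+W_\lambda)$ has a density within $Ce^{-N^2\lambda}$ of $1$. With $\psi=\ph*\mu$, it follows that
\[
|p-\psi'(y+\lambda p)|\le\omega^2+C\Lambda\delta\big(\lambda\Lambda+Nq^{10}\sqrt\kappa+e^{-N^2\lambda}\big)\le\delta q^{-110}.
\]
The map $p\mapsto\psi'(y+\lambda p)$ is a contraction with constant at most $\frac12$, and its fixed point is $(Q_\lambda\psi)'(y)$. Hence $|p-(Q_\lambda\psi)'(y)|\le2\delta q^{-110}$ for every $x$. Averaging in $x$ gives (ii).

\medskip\noindent\emph{Step 5: proof of (iii).}
Here $\int_0^\lambda\|B_x\|\,ds\le2\pi\epsilon N$. The function $g_{xy}$ vanishes at $s=0$ and satisfies
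\[
(\dd_s-\cL)g_{xy}=(g_{xx}+g_{yy}+yB_{xx})g_{xy}+B_x(g_{xx}+g_{yy})+B_{xx}g_x.
\]
By \eqref{eq:crude}, $\|g_{xy}\|\le C\Lambda\epsilon N$.

For a fixed path of $W$, the flow is $C^1$ in $x$. Its derivative $(\hat X,\hat Y)=\dd_x(X,Y)$ starts from $(1,0)$ and solves the linear system with matrix $D^2g+Da$. Thus $\hat X=1+O(\lambda\Lambda)$, and
\[
\frac{d}{dr}\hat Y_r=(g_{xy}+B_x)\hat X_r+g_{yy}\hat Y_r.
\]
This yields $|\hat Y_r|\le C\epsilon N$, and then
\[
\hat Y_\lambda=\int_0^\lambda B_x(\lambda-r,X_r)\,dr+O(\lambda\Lambda\epsilon N).
\]
Let $\Omega_0$ be the event that $|W_r-W_\lambda|\le\kappa^{1/4}$ for all $r\in[\lambda-\kappa,\lambda]$. Its complement has probability at most $C\sqrt\kappa$. On $\Omega_0$, \eqref{eq:window} and $N\kappa^{1/4}=q^{-25}$ give, uniformly in $x$,
\[
\hat Y_\lambda=-2\pi\epsilon N\big(\sin(2\pi N(x+W_\lambda))+O(q^{-25})\big).
\]
The set of $x\in\TT$ where this sine has modulus at least $1/10$ consists of $2N$ arcs, and its complement has measure less than $1/10$. On each arc, $x\mapsto Y_\lambda$ is monotone with $|\hat Y_\lambda|\ge\epsilon N/2$, and the image of the arc has length at most $C\epsilon\le\delta'$. Changing variables on each arc, we get on $\Omega_0$
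\[
\int_\TT|\ph''(Y_\lambda)|\,dx\le\frac\Lambda{10}+2N\cdot\frac2{\epsilon N}\,\sup_z\int_z^{z+\delta'}|\ph''|.
\]
Off $\Omega_0$, the left side is at most $\Lambda$. Taking expectations and using \eqref{eq:mart} proves (iii).

\medskip\noindent\emph{Step 6: proof of (iv).}
For $s\ge\kappa$ we have $a=0$. The function $g_x$ is $1/N$-periodic with mean zero in $x$, and has compact support in $y$. By Poincar\'e's inequality on $\TT\times\R$,
\[
\frac d{ds}\int g_x^2=-\int(g_{xx}+g_{yy})g_x^2-\int g_{xx}^2\le-(4\pi^2N^2-6\Lambda)\int g_x^2.
\]
Since $N^2\lambda=q^{50}$, we obtain $\|g(\lambda)-\cT_\Xi\ph\|_{L^2}\le\exp(-19q^{50})$. This function is $C$-Lipschitz in two variables, so its supremum norm is at most $C$ times the square root of its $L^2$ norm. \qed

\subsection{Proof of Lemma~\ref{lem:glue}}\label{pf:glue}

Let $\bar g(s):=Q_{s-\lambda}\cT_\Xi\ph$ for $s\in[\lambda,\theta]$. Along characteristics, an initial value $c$ of the second derivative becomes $c/(1-(s-\lambda)c)$. Since $|c|\le\Lambda/2$ and $\theta\Lambda=1$, the function $\bar g$ is smooth and $\|\bar g_{yy}\|\le\Lambda$. Its support grows at speed at most $L$. As $\int_\lambda^\theta\|\bar g_{yy}\|\,ds\le1$, the argument for \eqref{eq:tame} applies to $\bar g$ and gives \eqref{eq:Ck}.

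Let $\chi(s)=\chi_0(s/\lambda)$, where $\chi_0$ is a fixed smooth function with values in $[0,1]$, equal to $1$ near $s=1$ and to $0$ near $s=2$. Define
\[
h:=g+\zeta B\ \text{ on }[0,\lambda],\qquad h:=\chi g+(1-\chi)\bar g\ \text{ on }[\lambda,2\lambda],\qquad h:=\bar g\ \text{ on }[2\lambda,\theta].
\]
Then $h$ is smooth and solves \eqref{eq:P}, where $f=0$ on $[2\lambda,\theta]$ and
\begin{align*}
f&=\zeta B_s-\tfrac12\zeta B_{xx}-\tfrac12|a|^2&&\text{on }[0,\lambda],\\
f&=\chi'(g-\bar g)+\tfrac12\chi(1-\chi)|D(g-\bar g)|^2&&\text{on }[\lambda,2\lambda].
\end{align*}
For $s$ near $0$ we have $B=0$, so $f=0$ and $h=Q_s\ph$. On $[0,\lambda]$, \eqref{eq:Xi} gives $\|f\|_{C^k}\le C_k\delta q^{C_k}$.

On $[\lambda,2\lambda]$, both $g$ and $\bar g$ solve \eqref{eq:P} without forcing. By comparison and Lemma~\ref{lem:step}(iv), $\|g-\bar g\|\le\exp(-q^{50})$. For norms in the space variables, interpolation gives
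\[
\|g-\bar g\|_{C^{2k+1}}\le C_k\|g-\bar g\|^{1/2}\|g-\bar g\|_{C^{4k+2}}^{1/2}.
\]
Time derivatives are converted into space derivatives by the equation
\[
(g-\bar g)_s=\tfrac12(g-\bar g)_{xx}+\tfrac12D(g+\bar g)\cdot D(g-\bar g).
\]
With \eqref{eq:tame}, this proves \eqref{eq:fk}. Finally, $\|D(g-\bar g)\|^2\le C\Lambda\exp(-q^{50})$ by interpolation with \eqref{eq:crude}, so $\|f\|\le1$. \qed

\section{Proof of Statements in Section~\ref{sec:5}}\label{app:C}

\subsection{Proof of Lemma~\ref{lem:level}}\label{pf:level}

Write $K=K_\ell$, $\gamma=\gamma_\ell$, $r=r_\ell$, $A=2^{10\ell}$ and $M=q^{40}$, so that $M\theta=\tau$. All comparisons of parameters below follow from \eqref{eq:scales}.

\medskip\noindent\emph{Step 1: the large translation.}
Divide $\TT$ into arcs numbered $i=0,\dots,8n$. Each has length $(1-A/n)/(8n+1)$, except that arc $0$ is longer by $A/n$. Take the step function equal to $i\delta'/8$ on arc $i$, and mollify it by a nonnegative kernel supported in $[-q^{-10},q^{-10}]$. The result $\Xi_1$ satisfies \eqref{eq:Xi}. Its law $\mu=\mu_\ell$ is supported in $[0,\delta]$. Since $n^2q^{-10}\to0$,
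\begin{equation}\label{eq:mu}
\mu(\{i\delta'/8\})\ge\frac1{10n},\qquad\mu(\{0\})\ge\frac An,\qquad\sup_z\mu([z,z+\delta'])\le\frac{2A}n.
\end{equation}
Let $\psi=\ph_\ell*\mu$. By (P3), the nonnegative measure $(\ph_\ell''+L)dy$ gives mass at most $4K\delta$ to each interval of length $2\delta$. By Fubini's theorem and \eqref{eq:mu}, $(\psi''+L)dy$ gives mass at most $(2A/n)\cdot4K\delta=8AK\delta'$ to each interval of length $\delta'$. Hence, with $K':=8AK=q^{o(1)}$,
\[
\psi'(y_2)-\psi'(y_1)\le K'(y_2-y_1+\delta'),\qquad y_1\le y_2.
\]
Lemma~\ref{lem:HL}(ii) gives
\begin{equation}\label{eq:upper}
(Q_s\psi)'(y_2)-(Q_s\psi)'(y_1)\le2K'(y_2-y_1+\delta'),\qquad 0<s\le\tau,\ y_1\le y_2.
\end{equation}
Let $y$ be a point as in (P4), and let $z=y-i\delta'/8$. By semiconvexity, and since $r$ is much smaller than $\gamma/n$,
\begin{equation}\label{eq:copies}
\psi'(z+r)-\psi'(z-r)\ge\mu(\{i\delta'/8\})\gamma-2Lr\ge
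\begin{cases}\gamma/(20n)&\text{for all }i,\\ A\gamma/(2n)=4^\ell\delta'/2&\text{for }i=0.\end{cases}
\end{equation}
We have $r=\delta q^{-8}$ and $\tau\gamma/n=\delta q^{-5+o(1)}$. So Lemma~\ref{lem:HL}(i) applies to all these fronts, for every $s\in[\tau,2\tau]$.

We can now prove (ii). Given $y_0\in[-\frac12,\frac12]$, choose $z_0$ with $\Gamma(z_0)=y_0$. Then $[z_0,z_0+\delta]\subset I_\ell$, so this interval contains a point $y$ as in (P4). The case $i=0$ of \eqref{eq:copies} gives a kink of size $4^\ell\delta'/10$ within distance $2(\delta+r)\le3\delta$ of $y_0$.

Next take $s=\tau$ and $y_0\in I_{\ell+1}$, and choose $z_0$ and $y$ in the same way. There is an $i$ with $|y-i\delta'/8-z_0|\le\delta'/16$. Since $2(\delta'/16+r)\le\delta'/2$, we conclude that
\begin{equation}\label{eq:net}
Q_\tau\psi\text{ has a kink of size }\frac{\gamma}{100n}\text{ within distance }\frac{\delta'}2\text{ of each point of }I_{\ell+1}.
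\end{equation}

\medskip\noindent\emph{Step 2: an ideal splitting scheme.}
Let $\Xi_2(x)=\epsilon\cos2\pi x$, and let $\nu$ be its law, which is symmetric. Define
\[
\tilde\ph^1:=Q_\theta\psi,\qquad\tilde\ph^i:=Q_\theta(\tilde\ph^{i-1}*\nu),\quad2\le i\le M.
\]
For $v\in\cS$, we have $v*\nu\ge v-L\epsilon^2/2$ by semiconvexity. We also have $Q_\theta(v*\nu)\le(Q_\theta v)*\nu$, by moving the maximum inside the integral. Put $v_i:=Q_{i\theta}\psi$. By induction,
\[
v_i(y)-ML\epsilon^2\le\tilde\ph^i(y)\le\E\,v_i(y+S),
\]
where $S$ is a sum of $i-1$ independent variables with law $\nu$. The variable $S$ is symmetric, and $\E S^2\le M\epsilon^2=\delta'^2q^{-40}$. By \eqref{eq:upper},
\[
\E\,v_i(y+S)-v_i(y)=\frac12\E\int_0^{|S|}\big(v_i'(y+\xi)-v_i'(y-\xi)\big)d\xi
\le K'\,\E\big[|S|(|S|+\delta')\big]\le2K'\delta'^2q^{-20}.
\]
Lemma~\ref{lem:dist}(ii) therefore gives
\begin{equation}\label{eq:ideal}
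\dist(\tilde\ph^i,Q_{i\theta}\psi)\le2\sqrt{K'}\,\delta'q^{-10}.
\end{equation}

\medskip\noindent\emph{Step 3: the actual steps.}
Define
\[
\ph^1:=Q_{\theta-\lambda}\cT_{\Xi_1}\ph_\ell,\qquad\ph^i:=Q_{\theta-\lambda}\cT_{\Xi_2}\ph^{i-1},\quad2\le i\le M.
\]
We show by induction on $i$ that Lemma~\ref{lem:glue} applies at step $i$, so that $\|(\ph^i)''\|\le\Lambda$, and that
\begin{equation}\label{eq:close}
\dist(\ph^i,Q_{i\theta}\psi)\le\eta:=\delta'q^{-9}.
\end{equation}
At each step the support grows by at most $(L+1)\theta$. By Lemma~\ref{lem:step}(i), the two bounds in (P1) grow by at most $q^{-100}$. Thus all these functions belong to $\cS$ and are supported in $|y|\le9/10$.

At the first step, (P2) and Lemma~\ref{lem:step}(i) give $\|(\cT_{\Xi_1}\ph_\ell)''\|\le2q_{\ell-1}^{41}+1\le\Lambda/2$. Now suppose that the claim holds up to $i$. By \eqref{eq:incr}, \eqref{eq:upper} and \eqref{eq:close},
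\begin{equation}\label{eq:upper2}
(\ph^i)'(y_2)-(\ph^i)'(y_1)\le3K'(y_2-y_1+\delta'),\qquad y_1\le y_2.
\end{equation}
As $(\ph^i)''\ge-L$, the integral of $|(\ph^i)''|$ over any interval of length $\delta'$ is at most $8K'\delta'$. Lemma~\ref{lem:step}(iii) gives
\[
\|(\cT_{\Xi_2}\ph^i)''\|\le\Lambda/4+32K'q^{40}\le\Lambda/2.
\]
So Lemma~\ref{lem:glue} applies at step $i+1$.

It remains to check \eqref{eq:close} for each step that has been constructed. Let $\eta_i=\dist(\ph^i,\tilde\ph^i)$ and $\eta_0=0$. Lemmas~\ref{lem:step}(ii) and \ref{lem:dist} give
\[
\eta_i\le e^{2L\theta}\big(\eta_{i-1}+\delta q^{-100}\big),
\]
so $\eta_i\le2M\delta q^{-100}=2\delta q^{-60}$. With \eqref{eq:ideal}, this gives \eqref{eq:close} and completes the induction.

\medskip\noindent\emph{Step 4: conclusion.}
Set $\ph_{\ell+1}:=\ph^M$. Then (i) is \eqref{eq:close}. Properties (P1) and (P2) at level $\ell+1$ were obtained in Step 3. Property (P3) follows from \eqref{eq:upper2}, because $3K'=24\cdot2^{10\ell}K_\ell\le K_{\ell+1}$.

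Let $y$ be one of the kinks in \eqref{eq:net}. Since $\eta\le r_{\ell+1}$, inequality \eqref{eq:incr} and semiconvexity give
\[
\ph_{\ell+1}'(y+r_{\ell+1})-\ph_{\ell+1}'(y-r_{\ell+1})\ge\frac\gamma{100n}-6Lr_{\ell+1}\ge\frac\gamma{256n}=\gamma_{\ell+1}.
\]
This is (P4) at level $\ell+1$. \qed

\subsection{Proof of Theorem~\ref{thm:planar}}\label{pf:planar}

\emph{Step 1: the first profile.}
Fix a smooth function $\vartheta:\R\to[0,1]$, supported in $(-\frac12,\frac12)$, with $\vartheta(0)=1$. Fix also a function $\Theta$ with compact support in $(0,1)$, which equals $\frac12|y-\frac12|$ near $\frac12$ and is smooth elsewhere. With $\delta=\delta_{\ell_0}$, let $c$ be a mollification at scale $r_{\ell_0}/2$ of
\[
\sum_{k\in\mathbb Z,\ |k|\delta\le0.78}\delta^2\,\Theta(y/\delta-k),
\]
and put $\ph=\ph_{\ell_0}:=H\vartheta+c$. We have $|c|\le C\delta^2$, $|c'|\le C\delta$, $c''\ge-C$ and $|c''|\le Cq_{\ell_0}^8$, with absolute constants. Choose $L$ depending only on $H$ so that (P1) holds, and then choose $\ell_0$ large. In each cell of length $\delta$, the slope of the unmollified sum has one jump, of size $\delta$. Hence (P2)--(P4) hold as well.

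\medskip\noindent\emph{Step 2: the forcing is smooth.}
Apply Lemma~\ref{lem:level} at all levels, and concatenate the steps. Near each junction, $f=0$ and $h$ is a smooth solution of $h_s=\frac12h_y^2$ on either side. So $h$ and $f$ are smooth on $[0,s_\infty)$, and $h(s_\ell)=\ph_\ell$.

At most $2q_\ell^{40}$ steps are taken up to the end of level $\ell$. By \eqref{eq:Ck}, every profile occurring at that level has $C^k$ norm at most $(1+\|\ph\|_{C^k})\exp(C_kq_\ell^{40})$. By \eqref{eq:fk}, for each fixed $k$,
\[
\|f\|_{C^k([s_\ell,s_{\ell+1}]\times\TT\times\R)}\le C_kq_\ell^{C_k}\Big[\delta_\ell+(1+\|\ph\|_{C^{4k+2}})^{C_k}\exp\big(C_kq_\ell^{40}-\tfrac12q_\ell^{50}\big)\Big]\longrightarrow0
\]
as $\ell\to\infty$. Thus $f$, extended by zero for $s\ge s_\infty$, is $C^\infty$.

The viscosity solution of \eqref{eq:P} is uniformly continuous on bounded time intervals, and coincides with $h$ on $[0,s_\infty)$. Its value at $s_\infty$ is therefore the uniform limit $\ph_\infty$ of the profiles $\ph_\ell$, which belongs to $\cS$. Since $\|f\|\le1$, comparison with $\ph\pm(L^2/2+1)s$ gives $\|\ph_\infty-\ph\|\le(L^2/2+1)s_\infty$. For $\ell_0$ large we have $s_\infty<\bar s$, and (i) and (ii) follow.

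\medskip\noindent\emph{Step 3: the limit is rough.}
Lemmas~\ref{lem:level}(i) and \ref{lem:dist} give $\dist(\ph_{k+1},Q_{s_{k+1}-s_k}\ph_k)\le2\delta_k$. Summing over the levels after $\ell$, and using Lemma~\ref{lem:dist}(i), we get for $k>\ell$
\[
\dist(\ph_k,Q_{s_k-s_\ell}\psi_\ell)\le e^{2Ls_\infty}\Big(\delta_{\ell+1}q_\ell^{-9}+2\sum_{i>\ell}\delta_i\Big)\le3\delta_{\ell+1}.
\]
By Lemma~\ref{lem:dist}(ii), we may let $k\to\infty$:
\[
\dist(\ph_\infty,Q_{s_\infty-s_\ell}\psi_\ell)\le3\delta_{\ell+1}.
\]
Now $s_\infty-s_\ell\in[q_\ell^{-1},2q_\ell^{-1}]$. By Lemma~\ref{lem:level}(ii), \eqref{eq:incr} and semiconvexity, every point of $[-\frac12,\frac12]$ is within distance $3\delta_\ell$ of a point $y$ such that
\[
\frac{\ph_\infty'(y+4\delta_{\ell+1})-\ph_\infty'(y-4\delta_{\ell+1})}{8\delta_{\ell+1}}\ge\frac{4^\ell}{80}-C.
\]
Letting $\ell\to\infty$ proves (iii). \qed

\section{Proof of Statements in Sections~\ref{sec:6} and \ref{sec:7}}\label{app:D}

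\subsection{Proof of Theorem~\ref{thm:finite}}\label{pf:finite}

Let $s_0=T-t_0$, and apply Theorem~\ref{thm:planar} with $\bar s=s_0/2$ and $H=3+9/s_0$. Let $\mathcal C\subset\R$ be a nonempty set of points at mutual distance at least $6$. Denote by $\ph^{\mathcal C}$, $f^{\mathcal C}$ and $\ph_\infty^{\mathcal C}$ the sums of the translates of $\ph$, $f$ and $\ph_\infty$ in $y$ by the points of $\mathcal C$. Let $h^{\mathcal C}$ be the solution of \eqref{eq:P} with data $\ph^{\mathcal C}$ and $f^{\mathcal C}$. Up to time $s_\infty$ the translates of $h$ have disjoint supports, so $h^{\mathcal C}$ is their sum. Consequently,
\[
h^{\mathcal C}(s,x,y)=Q_{s-s_\infty}\ph_\infty^{\mathcal C}(y),\qquad s>s_\infty.
\]
If $s\ge s_0$ and $y$ is within distance $3$ of $\mathcal C$, then
\[
Q_{s-s_\infty}\ph_\infty^{\mathcal C}(y)\ge H-1-\frac9{2(s-s_\infty)}\ge2.
\]
All maximizers therefore lie in $\mathcal C+(-\frac12,\frac12)$. By Theorem~\ref{thm:planar}(iii) and Lemma~\ref{lem:dense}, for every $s\ge s_0$,
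\begin{equation}\label{eq:kinks}
h^{\mathcal C}(s)\text{ is independent of }x,\text{ and its kinks in }y\text{ are dense in }\mathcal C+[-3,3].
\end{equation}

Take $\mathcal C=6\mathbb Z$. Let $e$ be a unit eigenvector of $\sigma\sigma^*$ with eigenvalue $\varsigma^2>0$, and let $e'$ be a unit vector in its kernel, so that $e\perp e'$. With $(x,y)=(e\cdot z,\,e'\cdot z)/\varsigma$, set
\begin{equation}\label{eq:scale}
u(z,t)=-\varsigma^2h^{\mathcal C}(T-t,x,y),\qquad F(z,t)=-\varsigma^2f^{\mathcal C}(T-t,x,y),\qquad G(z)=-\varsigma^2\ph^{\mathcal C}(y).
\end{equation}
The data are smooth and periodic. The function $u$ is a smooth solution of \eqref{eq:Bellman} for $t>T-s_\infty$, and is given by the Hopf--Lax formula in the direction $e'$ for $t<T-s_\infty$. So it is the viscosity solution, that is, the value function. The conclusion follows from \eqref{eq:kinks}. \qed

\subsection{Proof of Theorem~\ref{thm:mf}}\label{pf:mf}

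Write $\E^0$ for the conditional expectation given $w^0$.

\medskip\noindent\emph{Proof of (ii).}
Take $F$, $G$ and $u$ from Theorem~\ref{thm:finite} with $\sigma_0$ in place of $\sigma$, and set $\cF(m,t)=F(\bar m,t)$ and $\cG(m)=G(\bar m)$. The conditional mean satisfies $d\bar m_s=\E^0[\alpha_s]ds+\sigma_0dw^0_s$. We have $|\E^0\alpha_s|^2\le\E^0|\alpha_s|^2$, with equality for controls adapted to $w^0$. Hence $\V(m,t)=u(\bar m,t)$.

If $u(\cdot,t)$ has a kink at $\bar m$ in the direction $e'$, then the lift of $\V(\cdot,t)$ has different one-sided derivatives along $X+\xi e'$ at $\xi=0$. For $t\le t_0$, every measure has arbitrarily small translates with this property.

\medskip\noindent\emph{Proof of (i).}
Let $\varsigma=|\sigma_0^*e|$, $c=\frac12|\sigma^*e|^2$ and $\varrho=\sqrt\varepsilon$. Choose
\[
\mathcal C=\{\varrho/\varsigma+2+6k:\ k=0,1,2,\dots\},
\]
and define $u,F,G$ on $\R^2$ by \eqref{eq:scale}, with the two coordinate vectors in place of $e,e'$. We write the point of $\R^2$ as $(x,y)$ from now on. Then $u$ is the value function of Problem~\ref{pb:fin} with diffusion matrix $\operatorname{diag}(\varsigma,0)$. The costs $F$ and $G$ vanish for $y\le\varrho$. By \eqref{eq:kinks}, for $t\le t_0$ the function $u(\cdot,t)$ is independent of $x$, and its kinks are dense in $y>\varrho$.

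Let $\Pi$ be a smooth function on $[0,\infty)$ which vanishes on $[0,\varrho/2]$ and satisfies $\Pi'(y)=c/y$ for $y\ge\varrho$. With $x=e\cdot\bar m$ and $\Psi=\Psi_e(m)$, define
\[
\cF(m,t):=F(x,\Psi,t)+\tfrac12\Pi'(\Psi)^2-\frac{c\,\Pi'(\Psi)}{\Psi},\qquad\cG(m):=G(x,\Psi)+\Pi(\Psi).
\]
These functions vanish for small $\Psi$, so they are smooth in $(x,\Psi^2,t)$. They are Lipschitz in $(x,\Psi)$, and hence in $m$. We claim that
\begin{equation}\label{eq:reduce}
\V(m,t)=\Pi(\Psi_e(m))+u(e\cdot\bar m,\Psi_e(m),t)\qquad\text{if }\Psi_e(m)>\varrho.
\end{equation}

Given a control $\alpha$, let $x_s=e\cdot\bar m_s$ and $\Psi_s=\Psi_e(m_s)$, and set
\[
\bar\alpha_s=\E^0[e\cdot\alpha_s],\qquad\beta_s=\Psi_s^{-1}\E^0[(e\cdot X_s-x_s)\,e\cdot\alpha_s],
\]
with $\beta_s=0$ if $\Psi_s=0$. The process $W=e\cdot\sigma_0w^0/\varsigma$ is a Wiener process. By It\^o's formula and the Cauchy--Schwarz inequality,
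\[
dx_s=\bar\alpha_sds+\varsigma\,dW_s,\qquad d(\Psi_s^2)=2(\beta_s\Psi_s+c)\,ds,\qquad\bar\alpha_s^2+\beta_s^2\le\E^0|\alpha_s|^2.
\]
In particular, $d\Pi(\Psi_s)=\Pi'(\Psi_s)(\beta_s+c/\Psi_s)ds$. Completing the square, the cost of $\alpha$ is at least
\begin{equation}\label{eq:square}
\Pi(\Psi_t)+\E\Big[\int_t^T\Big(\tfrac12\bar\alpha_s^2+\tfrac12\big(\beta_s+\Pi'(\Psi_s)\big)^2+F(x_s,\Psi_s,s)\Big)ds+G(x_T,\Psi_T)\Big],
\end{equation}
with equality if $\bar\alpha_s^2+\beta_s^2=\E^0|\alpha_s|^2$. The process $y_s=\max(\Psi_s,\varrho)$ is absolutely continuous, with
\[
\dot y_s=\big(\beta_s+\Pi'(\Psi_s)\big)\mathbf 1_{\{\Psi_s>\varrho\}}.
\]
Replacing $\Psi_s$ by $y_s$ does not change $F$ or $G$. So the expectation in \eqref{eq:square} is at least $u(x_t,\Psi_t,t)$, which proves one inequality in \eqref{eq:reduce}.

Conversely, take a bounded control $(\bar\alpha,\dot y)$ for the planar problem, adapted to $W$, with state $(x_s,y_s)$ started at $(e\cdot\bar m,\Psi_e(m))$. Replacing $y_s$ by $\max(y_s,\varrho)$ does not increase its cost, so we may assume that $y_s\ge\varrho$. Use the control
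\[
\alpha_s=\Big(\bar\alpha_s+\Big(\dot y_s-\frac c{y_s}\Big)\frac{e\cdot X_s-x_s}{y_s}\Big)e.
\]
The resulting state equation is linear, and $e\cdot\bar m_s=x_s$. Both $\Psi_s^2$ and $y_s^2$ solve the linear equation
\[
\dot\Sigma=2\big(\dot y/y-c/y^2\big)\Sigma+2c
\]
with the same initial value. Thus $\Psi_s=y_s$, $\beta_s+\Pi'(\Psi_s)=\dot y_s$ and $\bar\alpha_s^2+\beta_s^2=\E^0|\alpha_s|^2$. The cost of $\alpha$ then equals \eqref{eq:square}, and \eqref{eq:reduce} follows.

Finally, the dilation $X\mapsto X+\xi\,(e\cdot X-e\cdot\bar m)e$, for $\xi>-1$, preserves the mean and multiplies $\Psi_e$ by $1+\xi$. By \eqref{eq:reduce}, $\V(\cdot,t)$ is non-differentiable at $m$ whenever $\Psi_e(m)>\varrho$ is a kink of $u(\cdot,t)$. For $t\le t_0$, every measure with $\Psi_e>\varrho$ has arbitrarily small dilations with this property. \qed

\subsection{Proof of Corollary~\ref{cor:master}}\label{pf:cor}

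The coefficients do not depend on the measure. Conditioning on the initial state gives $\V(m,t)=\int u(z,t)\,dm(z)$. Hence $\mathcal U(\cdot,m,t)$ equals $u(\cdot,t)$ up to an additive constant, and Theorem~\ref{thm:finite} applies. \qed

\end{document}
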